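\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\def\p{\partial}
\def\mb{\mathbb}
\def\mc{\mathcal}
\def\T{\mathcal{T}}
\def\X{\mathcal{X}}
\def\ML{\mathcal{ML}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Holomorphic support functions for the energy]{HOLOMORPHIC SUPPORT FUNCTIONS AND SHEAR CONVEXITY OF ENERGY FUNCTION ON TEICHM\"ULLER SPACE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E(z)$ be the energy of the harmonic map, in a fixed nontrivial homotopy class, from a closed Riemannian manifold to the hyperbolic surface given by a point $z$ of Teichm\"uller space $\T$. Kim, Wan and Zhang proved that $\log E$ is strictly plurisubharmonic. We strengthen this infinitesimal statement to a global one: for every $z_0$ there is a holomorphic function $h$ on all of $\T$ with $\Re h\geq E^{-1/2}$, and with equality exactly at $z_0$. The exponent $1/2$ is optimal for every domain and every nontrivial homotopy class. The proof rests on an exact formula for $E^{1/2}$ as a maximum of functions $\ell_\lambda+c$, where $\ell_\lambda$ is the length of a measured lamination and $c\geq0$. We obtain this formula by proving that $E^{1/2}$ is convex in the shear coordinates of every maximal lamination. The results hold for all $L^p$ energies, $1\leq p\leq\infty$, and holomorphic support functions exist on the Teichm\"uller space of any hyperbolic Riemann surface.
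\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Much of what is known about convexity on Teichm\"uller space comes from geodesic length functions. Kerckhoff \cite{Ker1} proved that they are convex along earthquake paths. Wolpert \cite{Wol1} proved that they are plurisubharmonic and Weil-Petersson convex, and later \cite{Wol2} that the reciprocal of a sum of lengths is plurisuperharmonic. Their convexity in Thurston's shear coordinates is due to Bestvina, Bromberg, Fujiwara and Souto \cite{BBFS} and to Th\'eret \cite{Theret}.

The same questions arise when the circle is replaced by a closed Riemannian manifold $M$. Let $\T$ be the Teichm\"uller space of a closed oriented surface $\Sigma$ of genus at least two, and write $\X_z$ for the marked hyperbolic surface given by $z\in\T$. Fix a continuous map $u_0:M\to\Sigma$. The harmonic maps $u(z):M\to\X_z$ homotopic to $u_0$ define the energy function
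\begin{align*}
E(z)=\frac12\int_M|du(z)|^2.
\end{align*}
Its Weil-Petersson convexity was studied by Tromba \cite{Tromba}, Yamada \cite{Yamada}, and Kim, Wan and Zhang \cite{KWZ}. The main theorem of \cite{KWZ}, obtained from a second variation formula, says that $\log E$ is strictly plurisubharmonic. Global comparisons of $E$ with length functions are known up to an additive error for harmonic diffeomorphisms \cite{Minsky}, and up to a multiplicative error for filling classes \cite{KWZ3}. The opposite problem, in which the domain surface varies, is treated in \cite{Toledo,KWZ2}. In that setting Martin and Yao \cite{MY} recently proved a support inequality by extremal length functions.

In this paper we show that the theorem of \cite{KWZ} is a consequence of a sharp global inequality. Our method does not use the harmonic map equation, so we work more generally. Let $M$ be a compact Riemannian manifold or a finite metric graph, and let $1\leq p\leq\infty$. Assume that $u_0$ is not null-homotopic on some component of $M$, and set
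\begin{align}\label{defF}
F(z)=\inf\left\{\|du\|_{L^p(M)}\;:\;u:M\to\X_z\text{ Lipschitz and homotopic to }u_0\right\}.
\end{align}
Here $|du|$ is the Hilbert-Schmidt norm. Harmonic maps to $\X_z$ minimize energy \cite{Hartman}, so
$$F=\sqrt{2E}\qquad\text{if $M$ is closed and $p=2$.}$$

Our main result is the following.

\begin{thm}\label{main}
For every $z_0\in\T$ there is a holomorphic function $h$ on $\T$ such that
\begin{align}\label{support}
h(z_0)=\frac1{F(z_0)},\qquad \Re h(z)>\frac1{F(z)}\quad\text{for all }z\in\T\setminus\{z_0\}.
\end{align}
In local coordinates near $z_0$ one has $\Re h-1/F\geq\kappa|z-z_0|^2$ for some $\kappa>0$. The exponent is optimal for every $M$, $u_0$ and $p$: if $a>1$, then $F^{-a}$ is not even plurisuperharmonic on $\T$.
\end{thm}

Taking Levi forms at $z_0$ for $p=2$ shows that $-E^{-1/2}$, and hence $\log E$, is strictly plurisubharmonic. The global property (\ref{support}) is stronger than positivity of a Levi form. For example, $\log(|\zeta-\frac12|^2+\epsilon)$ is strictly subharmonic on the unit disc, but for small $\epsilon$ Harnack's inequality excludes a harmonic minorant touching it at the origin.

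When $u_0$ is surjective on fundamental groups, the sublevel sets of $E$ form a compact exhaustion of $\T$ \cite{Yamada}. This was used in \cite{KWZ} to recover the Steinness of $\T$. The function $f=e^{h(z_0)-h}$ gives more.

\begin{cor}
For every $z_0\in\T$ there is a bounded holomorphic function $f$ on $\T$ with $f(z_0)=1$ and $|f|<1$ on $\{F\leq F(z_0)\}\setminus\{z_0\}$. In particular, each set $\{F\leq r\}$ is convex with respect to the bounded holomorphic functions on $\T$, and each of its boundary points is a peak point for them.
\end{cor}

Theorem \ref{main} rests on an exact formula for the energy in terms of lengths. Let $\ML$ be the space of measured laminations on $\Sigma$, including $0$, and let $\ell_\lambda$ be the length function of $\lambda\in\ML$. Put
\begin{align*}
K=\{\lambda\in\ML:\ell_\lambda\leq F\text{ on }\T\},\qquad c(\lambda)=\inf_{\T}\,(F-\ell_\lambda)\geq0\quad(\lambda\in K).
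\end{align*}

\begin{thm}\label{envelope}
The set $K$ is compact, and for every $z\in\T$
\begin{align}\label{formula}
F(z)=\max_{\lambda\in K}\big(\ell_\lambda(z)+c(\lambda)\big).
\end{align}
If $F$ is differentiable at $z$, then the maximizer is unique and is characterized by $d_z\ell_\lambda=d_zF$.
\end{thm}

Thus any property of the functions $\ell_\lambda$ that survives adding nonnegative constants and taking maxima passes to the energy. Formula (\ref{formula}) is a counterpart, for varying target, of the support inequality in \cite{MY}. Its proof is different, and comes from the following convexity theorem, which for $M=S^1$ is the convexity of length cited above.

\begin{thm}\label{shear}
The function $F$ is convex in the shear coordinates of every maximal geodesic lamination. In particular, it is convex along every earthquake path.
\end{thm}

Finally, support functions exist with no restriction on the topology of the target. In this generality we do not assert strict inequality.

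\begin{thm}\label{general}
Let $R$ be any hyperbolic Riemann surface, with quasiconformal Teichm\"uller space $\T(R)$. Let $u_0:M\to R$ be continuous, and define $F$ on $\T(R)$ by (\ref{defF}). If $F(z_0)>0$, then there is a holomorphic function $h$ on $\T(R)$ with $h(z_0)=1/F(z_0)$ and $\Re h\geq1/F$.
\end{thm}

Here is an outline of the proof of Theorem \ref{main}. We extend $F$ to representations into $\mathrm{PSL}_2(\mb C)$, where it satisfies the sub-mean value inequality on holomorphic discs. For $p=2$ this kind of plurisubharmonicity is known; see Spinaci \cite{Spinaci}. By Bonahon \cite{Bonahon}, an imaginary shear is a bending, and bending cannot increase energy. So in complexified shear coordinates
\begin{align*}
F(x+iy)\leq F(x).
\end{align*}
As in Hadamard's three lines theorem, these two facts force $F(x)$ to be convex. Next, by Thurston \cite{Thurston}, $d_{z_0}F=d_{z_0}\ell_\lambda$ for some $\lambda$. In shear coordinates adapted to $\lambda$ the function $\ell_\lambda$ is linear, so $F-\ell_\lambda$ has a global minimum at $z_0$. This gives (\ref{formula}). The function $h$ is then built from the complex length of $\lambda$ on the Bers slice through $z_0$.

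Section \ref{sec1} collects the known results that we use. Theorems \ref{shear} and \ref{envelope} are proved in Section \ref{sec2}, and Theorems \ref{main} and \ref{general} in Section \ref{sec3}.

\section{Preliminaries}\label{sec1}

Throughout, $\Gamma=\pi_1(\Sigma)$, $\mb D$ is the unit disc, and $\nu$ is arc length on $\p\mb D$ normalized to have mass one.

\subsection{Measured laminations}

The length $\ell_\lambda(z)$ is continuous on $\ML\times\T$ and real analytic in $z$ \cite{Ker2}. It is homogeneous and proper in $\lambda$. Weighted simple closed curves are dense in $\ML$, and the topology of $\ML$ is that of convergence of the intersection numbers $i(\cdot,\beta)$ with simple closed curves $\beta$. For the Dehn twist $T_\gamma$ about a simple closed curve $\gamma$ and for $n\geq0$,
\begin{align}\label{twist}
\left|i(T_\gamma^n\lambda,\beta)-n\,i(\lambda,\gamma)\,i(\gamma,\beta)\right|\leq i(\lambda,\beta).
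\end{align}
This is \cite[Proposition 3.4]{FM} when $\lambda$ is a curve, and it extends to $\ML$ by continuity.

\begin{thm}[{\cite[Section 4 and Theorem 5.1]{Thurston}}]\label{thurston}
Let $z\in\T$.
\begin{itemize}
\item[(i)] For every $\lambda\in\ML$ and $t>0$ there are $z_t\in\T$ and an $e^t$-Lipschitz map $\X_z\to\X_{z_t}$ preserving the markings, with $\ell_\lambda(z_t)=e^t\ell_\lambda(z)$.
\item[(ii)] The map $[\lambda]\mapsto d_z\log\ell_\lambda$ embeds the space of projective measured laminations in $T_z^*\T$ as a convex sphere around the origin. Hence every real covector at $z$ equals $d_z\ell_\lambda$ for exactly one $\lambda\in\ML$.
\end{itemize}
\end{thm}

\subsection{Shearing and bending}

A geodesic lamination $\Lambda$ is maximal if its complementary regions are ideal triangles. Every geodesic lamination is contained in a maximal one. Let $\mc H(\Lambda)$ be the finite dimensional real vector space of transverse cocycles for $\Lambda$.

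\begin{thm}[{\cite[Theorems A, D, E]{Bonahon}}]\label{bonahon}
Let $\Lambda$ be a maximal geodesic lamination.
\begin{itemize}
\item[(i)] The shearing cocycle is a real analytic coordinate system on $\T$, whose image is an open convex cone $\mc C\subset\mc H(\Lambda)$.
\item[(ii)] If $\lambda\in\ML$ is supported in $\Lambda$, then $\ell_\lambda$ is linear in these coordinates.
\item[(iii)] For $x\in\mc C$ and $y\in\mc H(\Lambda)$ there are a representation $\rho_{x+iy}:\Gamma\to\mathrm{PSL}_2(\mb C)$ and a $\rho_{x+iy}$-equivariant pleated map from the universal cover of $\X_x$ to $\mb H^3$. The conjugacy class of $\rho_{x+iy}$ is holomorphic in $x+iy$, and $\rho_x$ is the holonomy of $\X_x$.
\end{itemize}
\end{thm}

A pleated map preserves lengths of paths, so it is $1$-Lipschitz. Near a Fuchsian representation the quotient by conjugation has holomorphic local sections, so near a real point we may take $\rho_{x+iy}$ itself to be holomorphic. Earthquakes along measured laminations supported in $\Lambda$ are straight lines in $\mc C$.

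\subsection{Averages in hyperbolic space}

Identify $\mb H^3$ with the positive Hermitian $2\times2$ matrices of determinant one, with the action $g\cdot H=gHg^*$. In terms of the operator norm,
\begin{align}\label{dist}
d(G_1G_1^*,G_2G_2^*)=2\log\|G_1^{-1}G_2\|,\qquad G_1,G_2\in\mathrm{SL}_2(\mb C).
\end{align}
The next lemma is a form of complex interpolation of Hilbert norms; compare \cite{CS}.

\begin{lemma}\label{average}
To every bounded measurable map $H:\p\mb D\to\mb H^3$ one can assign a point $B(H)\in\mb H^3$ so that
\begin{itemize}
\item[(i)] $d(B(H_1),B(H_2))\leq\int d(H_1,H_2)\,d\nu$;
\item[(ii)] $B(g\cdot H)=g(0)\cdot B(H)$ for every holomorphic map $g$ from a neighborhood of $\overline{\mb D}$ to $\mathrm{PSL}_2(\mb C)$.
\end{itemize}
\end{lemma}

\begin{proof}
By the Wiener-Masani factorization theorem \cite{WM}, there is a holomorphic map $G:\mb D\to\mathrm{GL}_2(\mb C)$, with $G$ and $G^{-1}$ bounded, whose boundary values satisfy $GG^*=H$ almost everywhere. It is unique up to a constant unitary factor on the right. The maximum principle applied to $(\det G)^{\pm1}$ shows that $\det G$ is a unimodular constant, which we take to be $1$. Set $B(H)=G(0)G(0)^*$.

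The function $\log\|G_1^{-1}G_2\|$ is bounded and subharmonic, so (i) follows from (\ref{dist}). For (ii), lift $g$ to $\mathrm{SL}_2(\mb C)$ and note that $gG$ factorizes $g\cdot H$.
\end{proof}

\section{Convexity of energy in shear coordinates}\label{sec2}

\subsection{The energy of a representation}

Let $\widehat M\to M$ be the pull-back of the universal cover $\widetilde\Sigma\to\Sigma$ by $u_0$. The group $\Gamma$ acts freely and properly on $\widehat M$, with quotient $M$. For $\rho:\Gamma\to\mathrm{PSL}_2(\mb C)$ set
\begin{align*}
F(\rho)=\inf\left\{\|du\|_p\;:\;u:\widehat M\to\mb H^3\text{ locally Lipschitz and $\rho$-equivariant}\right\},
\end{align*}
where the norm is taken over $M$. If $\rho$ is the holonomy of $\X_z$, then $F(\rho)=F(z)$. Indeed, the nearest point projection $\mb H^3\to\mb H^2$ is equivariant and $1$-Lipschitz, and any two equivariant maps to $\mb H^2$ are joined by an equivariant geodesic homotopy.

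If there is an $L$-Lipschitz $\rho$-equivariant map from the universal cover of $\X_z$ to $\mb H^3$, then composition gives
\begin{align}\label{monotone}
F(\rho)\leq L\,F(z).
\end{align}
Nearby surfaces $\X_z,\X_{z'}$ are $(1+O(|z-z'|))$-bi-Lipschitz, so $F$ is locally Lipschitz on $\T$.

It is also positive. Choose an immersed loop in $M$ whose image under $u_0$ is a nontrivial class $\gamma$. After running through it twice, we may assume that its normal bundle is trivial. Integrating over parallel copies of the loop gives $\|du\|_1\geq\epsilon\,\ell_\gamma(z)$ with $\epsilon>0$ independent of $u$. For a graph the loop itself suffices.

\begin{prop}\label{submean}
Let $\rho_\zeta$ be a family of representations holomorphic near $\overline{\mb D}$. If $\psi$ is continuous on $\p\mb D$ and $F(\rho_\zeta)\leq\psi(\zeta)$ there, then
$$F(\rho_0)\leq\int\psi\,d\nu.$$
\end{prop}

\begin{proof}
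Fix $\epsilon>0$. We first choose good maps over the circle. Let $\chi\geq0$ be a compactly supported Lipschitz function on $\widehat M$ with $\sum_{\gamma\in\Gamma}\chi(\gamma^{-1}x)=1$. Given $\eta\in\p\mb D$, take a $\rho_\eta$-equivariant map $u$ with $\|du\|_p<\psi(\eta)+\epsilon$. Using addition of Hermitian matrices, set
\begin{align*}
U_\zeta(x)=\sum_{\gamma\in\Gamma}\chi(\gamma^{-1}x)\,\rho_\zeta(\gamma)\cdot u(\gamma^{-1}x),\qquad u_\zeta=\frac{U_\zeta}{\sqrt{\det U_\zeta}}.
\end{align*}
Then $u_\zeta$ is $\rho_\zeta$-equivariant and $u_\eta=u$. The sum is finite on compact sets, so $|du_\zeta|\to|du|$ in $L^\infty(M)$ as $\zeta\to\eta$. Hence
\begin{align}\label{good}
\|du_\zeta\|_p<\psi(\zeta)+\epsilon
\end{align}
on an arc around $\eta$. Finitely many such arcs cover $\p\mb D$. We obtain $\rho_\zeta$-equivariant maps $u_\zeta$, $\zeta\in\p\mb D$, which satisfy (\ref{good}), are piecewise continuous in $\zeta$, and are locally bounded and locally Lipschitz uniformly in $\zeta$.

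Define $v(x)=B(\zeta\mapsto u_\zeta(x))$. By Lemma \ref{average}, $v$ is $\rho_0$-equivariant and
\begin{align*}
d(v(x),v(y))\leq\int d(u_\zeta(x),u_\zeta(y))\,d\nu(\zeta).
\end{align*}
In particular $v$ is locally Lipschitz. By the theorems of Rademacher and Fubini, at almost every $x$ both $v$ and almost every $u_\zeta$ are differentiable. At such a point, dominated convergence gives $|dv(e)|\leq\int|du_\zeta(e)|\,d\nu$ for every tangent vector $e$. Apply Minkowski's inequality, first over an orthonormal basis and then over $M$, to get
$$F(\rho_0)\leq\|dv\|_p\leq\int\|du_\zeta\|_p\,d\nu\leq\int\psi\,d\nu+\epsilon.$$
Now let $\epsilon\to0$.
\end{proof}

\subsection{Convexity}

\begin{proof}[Proof of Theorem \ref{shear}]
Identify $\T$ with $\mc C$ as in Theorem \ref{bonahon}. Let $x\in\mc C$ and $y\in\mc H(\Lambda)$. For small $r>0$ consider the holomorphic family $\rho_{x+r\zeta y}$, with $\zeta$ near $\overline{\mb D}$. Applying (\ref{monotone}) to the pleated maps gives
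$$F(\rho_{x+r\zeta y})\leq F(x+r(\Re\zeta)y).$$
The right side is continuous in $\zeta$, so Proposition \ref{submean} yields
\begin{align}\label{cosine}
F(x)\leq\frac1{2\pi}\int_0^{2\pi}F(x+r\cos\theta\,y)\,d\theta
\end{align}
for all small $r$.

Suppose that $F$ is not convex on some line. After subtracting an affine function, which preserves (\ref{cosine}), we get a continuous function that vanishes at the ends of a segment and has a positive maximum inside. At the last point where this maximum is attained, (\ref{cosine}) fails. This contradiction proves the theorem.
\end{proof}

\subsection{Energy as an envelope of lengths}

\begin{proof}[Proof of Theorem \ref{envelope}]
The set $K$ is closed and contains $0$. It is compact because $\lambda\mapsto\ell_\lambda(z)$ is proper. The function $c$ is bounded on $K$, and it is upper semicontinuous because it is an infimum of continuous functions. So the maximum in (\ref{formula}) is attained and defines a continuous function $F^*\leq F$ on $\T$.

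Let $F$ be differentiable at $z_0$. By Theorem \ref{thurston} (ii) there is $\lambda\in\ML$ with $d_{z_0}\ell_\lambda=d_{z_0}F$. Choose a maximal lamination containing the support of $\lambda$. In its shear coordinates, $F-\ell_\lambda$ is convex by Theorems \ref{shear} and \ref{bonahon} (ii), and $z_0$ is a critical point. Therefore
\begin{align}\label{global}
F\geq\ell_\lambda+c_0\quad\text{on }\T,\qquad c_0:=F(z_0)-\ell_\lambda(z_0).
\end{align}
To find the sign of $c_0$, apply Theorem \ref{thurston} (i) at $z_0$. By (\ref{global}) and (\ref{monotone}),
$$e^t\ell_\lambda(z_0)+c_0\leq F(z_t)\leq e^tF(z_0)=e^t\ell_\lambda(z_0)+e^tc_0 .$$
Since $t>0$, we get $c_0\geq0$. Thus $\lambda\in K$, $c(\lambda)=c_0$ and $F^*(z_0)=F(z_0)$.

The points of differentiability are dense, so $F^*=F$. Finally, if $\lambda$ is any maximizer at $z_0$, then $F-\ell_\lambda$ has a minimum there. Hence $d_{z_0}\ell_\lambda=d_{z_0}F$, and this determines $\lambda$.
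\end{proof}

Conversely, lengths can be recovered from the energy by twisting.

\begin{cor}\label{limit}
Let $\gamma$ be a simple closed curve, and put $I(\gamma)=\max_{\lambda\in K}i(\lambda,\gamma)$. Then, locally uniformly on $\T$,
$$\lim_{n\to\infty}\frac1nF(T_\gamma^{-n}z)=I(\gamma)\,\ell_\gamma(z).$$
\end{cor}

\begin{proof}
By (\ref{twist}), $n^{-1}T_\gamma^n\lambda\to i(\lambda,\gamma)\gamma$ in $\ML$, uniformly for $\lambda\in K$. Hence
$$n^{-1}\ell_\lambda(T_\gamma^{-n}z)=n^{-1}\ell_{T_\gamma^n\lambda}(z)\to i(\lambda,\gamma)\ell_\gamma(z),$$
uniformly for $\lambda\in K$ and $z$ in a compact set. Since $c$ is bounded, the claim follows from (\ref{formula}).
\end{proof}

\section{Holomorphic support functions}\label{sec3}

\subsection{Bers' inequality with a remainder}

Fix $z_0\in\T$ and write $\X_{z_0}=\mb U/\Gamma_0$, where $\mb U$ and $\mb L$ denote the upper and lower half-planes. For $z\in\T$, let $f_z$ be a quasiconformal homeomorphism of the sphere fixing $0,1,\infty$, whose Beltrami coefficient represents $z$ on $\mb U$ and vanishes on $\mb L$. We use the following standard facts \cite{GL}. The restriction of $f_z$ to the closure of $\mb L$ depends only on $z$, and it is jointly continuous and holomorphic in $z$. The quotient of $f_z(\mb U)$ by $f_z\Gamma_0f_z^{-1}$ is $\X_z$. The Schwarzian derivative $q_z=\mc Sf_z$ on $\mb L$ defines the Bers embedding of $\T$ as a domain in the space $Q$ of holomorphic quadratic differentials on $\mb L/\Gamma_0$, with $q_{z_0}=0$. Fix a norm on $Q$.

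\begin{prop}\label{bers}
For every nonzero $\lambda\in\ML$ there is a holomorphic function $k_\lambda$ on $\T$ with $k_\lambda(z_0)=\ell_\lambda(z_0)$ and with the following property. For each compact set $C\subset\T$ there is $\kappa>0$, independent of $\lambda$, such that
\begin{align}\label{remainder}
\Re k_\lambda(z)\geq\frac{\ell_\lambda(z_0)^2}{\ell_\lambda(z)}+\kappa\,\ell_\lambda(z_0)\|q_z\|^2,\qquad z\in C.
\end{align}
\end{prop}

Step 1 below is the classical argument for Bers' inequality \cite{Bers}, in the form used by McMullen \cite{McMullen}, with the error term retained. Step 2 bounds this term uniformly, so that strictness survives the passage to laminations.

\begin{proof}
\emph{Step 1: closed geodesics.} Let $\gamma$ be a closed geodesic, and put $\ell_0=\ell_\gamma(z_0)$ and $\ell=\ell_\gamma(z)$. After M\"obius changes of coordinates, $\gamma$ acts by $w\mapsto e^{\ell_0}w$ and $f_z$ still fixes $0,1,\infty$. Lift $f_z$ to an orientation preserving homeomorphism $\Psi$ of $\mb C$ with $e^{\Psi(\xi)}=f_z(-ie^\xi)$. Then
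$$\Psi(\xi+2\pi i)=\Psi(\xi)+2\pi i,\qquad\Psi(\xi+\ell_0)=\Psi(\xi)+\mc L,$$
where $\mc L=\mc L(z)$ is the complex length of $\gamma$. The map $\Psi$ descends to an orientation preserving homeomorphism of tori. So $\Re\mc L>0$, and the torus $\mb C/(\mc L\mb Z+2\pi i\mb Z)$ has area $2\pi\Re\mc L$.

The restriction $\phi$ of $\Psi$ to the strip $\mb S=\{|\Im\xi|<\pi/2\}$ is conformal. Since $\mc L=\int_0^{\ell_0}\phi'(s)\,ds$, the function $\mc L$ is holomorphic in $z$, and $\mc L(z_0)=\ell_0$.

The sets $\Psi(\mb S)$ and $\Psi(\mb S+\pi i)$ project to disjoint annuli in the torus. The mean of $\phi'$ over the rectangle $P=\{\xi\in\mb S:0\leq\Re\xi\leq\ell_0\}$ is $\mc L/\ell_0$. So the first annulus has area
$$\int_P|\phi'|^2=\frac{\pi|\mc L|^2}{\ell_0}+J,\qquad J:=\int_P\Big|\phi'-\frac{\mc L}{\ell_0}\Big|^2.$$
The second is conformally the annular cover of $\X_z$ associated with $\gamma$, namely $\mb S/\ell\mb Z$. The same computation shows that its area is at least $\pi|\mc L|^2/\ell$. Comparing areas and dividing by $\pi|\mc L|^2$, we get
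$$2\Re\frac1{\mc L}\geq\frac1{\ell_0}+\frac1\ell+\frac J{\pi|\mc L|^2}.$$
In particular $|\mc L|\leq2\ell_0$. Hence $k_\gamma:=2\ell_0^2/\mc L-\ell_0$ satisfies
\begin{align}\label{step1}
k_\gamma(z_0)=\ell_0,\qquad\Re k_\gamma(z)\geq\frac{\ell_0^2}{\ell}+\frac J{4\pi}.
\end{align}

\emph{Step 2: a lower bound for $J$.} For a unit tangent vector $v$ of $\mb L$, let $\iota_v:\mb S\to\mb L$ be the conformal isomorphism whose restriction to $\mb R$ is the geodesic with initial vector $v$. Let $v^\pm$ be the endpoints of this geodesic. Put
$$\phi_{v,z}=\log(m\circ f_z\circ\iota_v),$$
where $m$ is a M\"obius map sending $f_z(v^-),f_z(v^+)$ to $0,\infty$. The derivative $\phi'_{v,z}(\xi)$ does not depend on the choices. It is nowhere zero, continuous in $(v,z,\xi)$, and $\Gamma_0$-invariant in $v$. The unit tangent bundle of $\mb L/\Gamma_0$ is compact. Therefore $1/\phi'_{v,z}$ and the first four derivatives of $\phi_{v,z}$ are bounded, uniformly in $v$, $z\in C$ and $|\xi|\leq1/2$.

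For $q\in Q$ write $\iota_v^*q=q^v(\xi)\,d\xi^2$, and define the seminorm
$$N_v(q)=\max_{|\xi|\leq1/2}|(q^v)'(\xi)|.$$
The chain rule for the Schwarzian gives
$$q_z^v=\mc S\phi_{v,z}-\tfrac12(\phi'_{v,z})^2+\tfrac12 .$$
Thus $(q_z^v)'$ is a polynomial in the bounded quantities above, and each monomial contains a derivative of $\phi_{v,z}$ of order at least two. Cauchy's estimates now give a constant $C_1$ such that
\begin{align}\label{cauchy}
N_v(q_z)^2\leq C_1\int_{|\xi|<1}|\phi'_{v,z}-a|^2
\end{align}
for all $v$, all $z\in C$ and all $a\in\mb C$.

We claim that $N_v$ is a norm. If $N_v(q)=0$, then $q^v$ is a constant $a$, and the pointwise hyperbolic norm of $q$ is $|a|\cos^2(\Im\xi)$. If $a\neq0$, this $\Gamma_0$-invariant function attains its maximum exactly on one geodesic of $\mb L$. This is impossible, since $\Gamma_0$ preserves no geodesic. So $q=0$, and by compactness there is $\delta>0$ with $N_v(q)\geq\delta\|q\|$ for all $v$ and $q$.

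If $v$ is the tangent vector to the axis of $\gamma$ at $-ie^s$, then $\phi'_{v,z}(\xi)=\phi'(\xi+s)$. Since $\phi'$ has period $\ell_0$, Fubini's theorem and (\ref{cauchy}) give
$$2J\geq\int_0^{\ell_0}\int_{|\xi-s|<1}\Big|\phi'-\frac{\mc L}{\ell_0}\Big|^2\,ds\geq\frac{\delta^2}{C_1}\,\ell_0\|q_z\|^2.$$
With (\ref{step1}), this proves (\ref{remainder}) for $\gamma$, with $\kappa=\delta^2/(8\pi C_1)$.

\emph{Step 3: laminations.} Write $\lambda=\lim t_n\gamma_n$ with $\gamma_n$ simple closed curves. The functions $t_nk_{\gamma_n}$ have positive real part, and their values at $z_0$ converge to $\ell_\lambda(z_0)$. By Montel's theorem a subsequence converges to a holomorphic function $k_\lambda$. Inequality (\ref{remainder}) is homogeneous in $\lambda$ and passes to the limit.
\end{proof}

\subsection{The minimum point}

At a minimum of $F$ the maximizer in (\ref{formula}) can be $\lambda=0$, and strictness needs another argument. For $p=2$ one could quote the Weil-Petersson convexity in \cite{KWZ,Yamada}. We give a proof valid for all $p$.

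Let $\Phi$ be the hyperbolic metric of $\X_z$, and let $\mu\neq0$ be a harmonic Beltrami differential on it. In a conformal coordinate, $b(e)=\mu\bar e$ defines a symmetric traceless endomorphism $b$ of $T\Sigma$. Harmonicity of $\mu$ is equivalent to the Codazzi equation $(\nabla_Xb)Y=(\nabla_Yb)X$. For $|t|\,\|\mu\|_\infty<1$ set
$$A_t=\mathrm{Id}+tb,\qquad\Phi_t=\Phi(A_t\,\cdot,A_t\,\cdot).$$
The metric $\Phi_t$ has Beltrami coefficient $t\mu$, and $\det A_t=1-t^2|\mu|^2>0$. Let $F(\Phi_t)$ be the infimum (\ref{defF}) for the target $(\Sigma,\Phi_t)$.

\begin{lemma}\label{midpoint}
One has $2F(z)\leq F(\Phi_{-t})+F(\Phi_t)$.
\end{lemma}

\begin{proof}
Let $t>0$. All norms and covariant derivatives refer to $\Phi$. On $\widetilde\Sigma$ consider the following second order equation for a curve $x(\tau)$, $-t\leq\tau\leq t$:
\begin{align}\label{spray}
D_\tau V+b\dot x=0,\qquad V=A_\tau\dot x.
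\end{align}
Since $|D_\tau V|\leq\mathrm{const}\cdot|V|$, solutions exist on the whole interval.

For a smooth family of solutions $x(s,\tau)$, put $x'=\p_sx$ and $W=A_\tau x'$. The Codazzi equation gives
$$D_\tau W=bx'+D_sV,\qquad D_\tau(bx')=D_s(b\dot x).$$
By (\ref{spray}), it follows that $D_\tau^2W=D_\tau D_sV-D_sD_\tau V$. As the curvature is $-1$,
$$\langle D_\tau^2W,W\rangle=\omega(\dot x,x')\,\omega(V,W)=(\det A_\tau)\,\omega(\dot x,x')^2\geq0,$$
where $\omega$ is the area form. Hence $|W|$, which is the $\Phi_\tau$-length of $x'$, is a convex function of $\tau$.

Fix $x(-t)=a$ and vary $V(-t)\in T_a\widetilde\Sigma$. Then $W(-t)=0$ and $D_\tau W(-t)=\p_sV(-t)$, so convexity gives $|W(t)|\geq2t|\p_sV(-t)|$. Thus $V(-t)\mapsto x(t)$ is a local diffeomorphism $T_a\widetilde\Sigma\to\widetilde\Sigma$ which pulls $\Phi_t$ back to a complete metric. It is therefore a covering, and hence a diffeomorphism.

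Consequently any two points $a_-,a_+$ are joined by a unique solution with $x(\pm t)=a_\pm$, and it depends smoothly on them. The map $m(a_-,a_+)=x(0)$ is smooth and $\Gamma$-equivariant. Convexity of $|W|$ gives
$$2|dm(e_-,e_+)|_\Phi\leq|e_-|_{\Phi_{-t}}+|e_+|_{\Phi_t}.$$
Given equivariant locally Lipschitz maps $u_\pm:\widehat M\to(\widetilde\Sigma,\Phi_{\pm t})$, set $u=m(u_-,u_+)$. Minkowski's inequality gives $2\|du\|_p\leq\|du_-\|_p+\|du_+\|_p$, and the lemma follows.
\end{proof}

\begin{prop}\label{minimum}
If $F$ attains its minimum at $z_0$, then $z_0$ is its only minimum point, and $F(z)\geq F(z_0)+\kappa|z-z_0|^2$ near $z_0$ for some $\kappa>0$.
\end{prop}

\begin{proof}
By the Codazzi equation, $A_t^{-1}\nabla A_t$ is the Levi-Civita connection of $\Phi_t$, so $\Phi_t$ has curvature $-1/\det A_t$. The conformal hyperbolic metric $e^{2w_t}\Phi_t$ is therefore determined by
$$\Delta_{\Phi_t}w_t=e^{2w_t}-(1-t^2|\mu|^2)^{-1},$$
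where $\Delta=\operatorname{div}\operatorname{grad}$. The implicit function theorem gives the familiar expansion
$$w_t=t^2w+O(|t|^3),\qquad(2-\Delta_\Phi)w=|\mu|^2.$$
By the strong maximum principle, $w>0$.

Let $\sigma$ be the Weil-Petersson geodesic with $\sigma(0)=z$ and initial vector $\mu$. Harmonic Beltrami differentials give coordinates that are geodesic at the origin \cite{Ahlfors}, so $\sigma(t)$ differs from the conformal class of $\Phi_t$ by $O(|t|^3)$. Since $F$ is locally Lipschitz, Lemma \ref{midpoint} gives
$$F(\sigma(t))+F(\sigma(-t))-2F(z)\geq2t^2F(z)\min w-O(|t|^3).$$
For $z$ in a compact neighborhood of $z_0$ and $\mu$ of unit Weil-Petersson norm, $F(z)\min w$ has a lower bound $\kappa>0$.

A continuous function whose lower symmetric second derivative is nonnegative is convex. So along each unit speed geodesic $\sigma$ starting at $z_0$, the function $F(\sigma(s))-\kappa s^2$ is convex on a fixed interval around $0$. Its right derivative at $0$ is nonnegative, because $z_0$ minimizes $F$. Hence $F(\sigma(s))\geq F(z_0)+\kappa s^2$ for small $s\geq0$, which is the quadratic bound.

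By Theorem \ref{shear}, the set of minimum points is convex in shear coordinates. Since $z_0$ is isolated in this set, it is the only minimum point.
\end{proof}

\subsection{Support functions and the optimal exponent}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\lambda$ be a maximizer in (\ref{formula}) at $z_0$. If $\lambda=0$, then $F\geq c(0)=F(z_0)$. By Proposition \ref{minimum}, the constant $h=1/F(z_0)$ has the required properties.

Suppose that $\lambda\neq0$. Write $c=c(\lambda)$ and $\ell_0=\ell_\lambda(z_0)$, so that $F(z_0)=\ell_0+c$. Define
\begin{align*}
h=\frac{k_\lambda+c}{F(z_0)^2}.
\end{align*}
Then $h(z_0)=1/F(z_0)$. Since $c\geq0$, the Cauchy-Schwarz inequality and (\ref{formula}) give
$$F(z_0)^2\leq\big(\ell_\lambda(z)+c\big)\Big(\frac{\ell_0^2}{\ell_\lambda(z)}+c\Big)\leq F(z)\Big(\frac{\ell_0^2}{\ell_\lambda(z)}+c\Big).$$
By Proposition \ref{bers}, on each compact subset of $\T$ there is $\kappa>0$ with
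$$\Re h(z)\geq\frac1{F(z)}+\frac{\kappa\,\ell_0}{F(z_0)^2}\|q_z\|^2.$$
As $z\mapsto q_z$ is a global coordinate system centered at $z_0$, this proves (\ref{support}) and the quadratic bound.

It remains to prove optimality. Suppose that $F^{-a}$ is plurisuperharmonic for some $a>1$. By Proposition \ref{minimum}, $F$ is not constant, so $K\neq\{0\}$. Choose a simple closed curve $\gamma$ with $I(\gamma)>0$. Dehn twists act biholomorphically on $\T$, so Corollary \ref{limit} shows that $\ell_\gamma^{-a}$ is plurisuperharmonic.

Take a Jenkins-Strebel differential with a single cylinder and with core curve $\gamma$ \cite{Strebel}. Its Teichm\"uller disc can be parametrized holomorphically by $\zeta\in\mb U$ so that the cylinder in $\X_{z(\zeta)}$ has modulus $\Im\zeta$. The cylinder lifts to the annular cover, whose modulus is $\pi/\ell_\gamma$. Hence the positive superharmonic function $s(\zeta)=(\pi/\ell_\gamma(z(\zeta)))^a$ satisfies $s(\zeta)\geq(\Im\zeta)^a$.

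On the strip $0<\Im\zeta<Y$, the function $s-Y^{a-1}\Im\zeta$ is superharmonic and bounded below, and its lower limit at every finite boundary point is nonnegative. By the Phragm\'en-Lindel\"of principle it is nonnegative. Thus $s(i)\geq Y^{a-1}$ for every $Y>1$, which is impossible.
\end{proof}

\subsection{Arbitrary hyperbolic surfaces}

We first extend (\ref{formula}) to surfaces with funnels and cusps. Let $S$ be a compact connected oriented surface with nonempty boundary and $\chi(S)<0$. Let $u_0$ map $M$ into its interior, and assume as before that $u_0$ is not null-homotopic on some component. Define $F(Y)$ by (\ref{defF}) for every complete hyperbolic structure $Y$ on the interior of $S$.

By a measured lamination in $S$ we mean a sum of weighted boundary curves and a limit of weighted nonperipheral simple closed curves. Either part may be zero. A curve around a cusp has length zero.

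\begin{lemma}\label{bordered}
There are a compact set $K$ of measured laminations in $S$ and an upper semicontinuous function $c:K\to[0,\infty)$ such that
$$F(Y)=\max_{\lambda\in K}\big(\ell_\lambda(Y)+c(\lambda)\big)\qquad\text{for all }Y.$$
\end{lemma}

\begin{proof}
Apply Theorem \ref{envelope} to $u_0$, viewed as a map into the double $\Sigma=S\cup S'$. If $\beta$ is a simple closed curve in $S'$, possibly a boundary curve, then $T_\beta$ fixes the homotopy class of $u_0$ and so preserves $F$. Corollary \ref{limit} gives $i(\lambda,\beta)=0$ for every $\lambda\in K$. Therefore $K$ consists of measured laminations in $S$.

By homotopy lifting, $F(z)=F(Y)$, where $Y$ is the cover of $\X_z$ corresponding to $\pi_1(S)$. Every $Y$ without cusps arises in this way, by doubling its convex core. This proves the formula for such $Y$.

If $Y$ has cusps, remove closed cusp neighborhoods shrinking to the punctures. Give the resulting surfaces $Y_n\subset Y$ their own complete hyperbolic metrics. They have no cusps, and their metrics decrease to that of $Y$ uniformly on compact sets. Each map $M\to Y$ has compact image, so $F(Y_n)\to F(Y)$. In the same way, the length of each boundary curve converges.

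All simple closed geodesics of $Y$ lie in one compact set. Hence
$$\ell_\gamma(Y)\leq\ell_\gamma(Y_n)\leq(1+\epsilon_n)\ell_\gamma(Y),\qquad\epsilon_n\to0,$$
for all nonperipheral simple closed curves $\gamma$, and so for their weighted limits. It follows that $\ell_\lambda(Y_n)\to\ell_\lambda(Y)$ uniformly on $K$, and the formula passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
By Theorem \ref{main} we may assume that $R$ is noncompact. Call a function $G:\T(R)\to[0,\infty)$ \emph{admissible} if there is a holomorphic function $k$ on $\T(R)$ with
$$k(z_0)=G(z_0),\qquad\Re k\geq0,\qquad G\cdot\Re k\geq G(z_0)^2.$$
It suffices to find an admissible $G\leq F$ with $G(z_0)=F(z_0)$, for then $h=k/F(z_0)^2$ has the required properties.

Nonnegative constants are admissible. So is the length of any closed curve. For a parabolic class it vanishes identically. For a hyperbolic class we use (\ref{step1}), whose proof did not involve compactness of the surface. Positive multiples of admissible functions are admissible, and so are sums, by the Cauchy-Schwarz inequality.

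Finite pointwise limits of admissible functions are admissible as well. Indeed, the corresponding functions $k_n$ are locally uniformly bounded by Harnack's inequality, so a subnet converges pointwise. The limit is locally bounded, and by Montel's theorem it is holomorphic on complex lines in each chart. Hence it is holomorphic.

If $\pi_1(R)$ is abelian, then $F(z_0)>0$ forces $R$ to be an annulus with a closed core geodesic $\gamma$, since on a disc or a punctured disc the infimum is zero. The retraction onto $\gamma$ is $1$-Lipschitz, so $F$ is a constant multiple of $\ell_\gamma$. Take $G=F$.

Otherwise, choose a compact connected $\pi_1$-injective subsurface $S\subset R$ with $\chi(S)<0$ whose interior contains $u_0(M)$. For $z\in\T(R)$, let $Y_z$ be the cover corresponding to $\pi_1(S)$ of the surface given by $z$. Then $F(z)=F(Y_z)$. Let $\lambda$ be a maximizer in Lemma \ref{bordered} for $Y_{z_0}$, and put
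$$G(z)=\ell_\lambda(Y_z)+c(\lambda).$$
Then $G\leq F$ and $G(z_0)=F(z_0)$. The first summand is a pointwise limit of positive linear combinations of lengths of closed curves, and $c(\lambda)\geq0$. So $G$ is admissible.
\end{proof}

\end{document}
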